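\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\hP}{\hat{\mathsf P}}
\newcommand{\hX}{\hat X}
\newcommand{\CC}{\mathscr C}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A single trap in the random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on $\Z^d$, $d\ge4$, among i.i.d.\ conductances in $(0,1]$, conditioned to be at its starting point at time $2n$. We prove that it spends all but $o(n)$ of its time in one uninterrupted visit to one small trap if and only if $n^{d/2}$ times the return probability diverges. Biskup, Louidor, Rozinov and Vandenberg-Rodes had established trapping in at most $\lfloor d/2-1\rfloor$ places and at most return times. We also prove their conjecture that their estimate holds at a prescribed time, and we do so with a smaller error term. For conductances with lower tail $u^{\gamma+o(1)}$ we compute the quenched decay exponent of the return probability. The transition to diffusive decay occurs at $\gamma=d(d-4)/(8(d-2)(2d-1))$.
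\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A random walk among bounded, positive, i.i.d.\ conductances scales to Brownian motion in almost every environment, however much mass the conductance law puts near zero (Mathieu~\cite{M}, Biskup and Prescott~\cite{BP}). Its return probability is less stable. In dimensions four and higher it can be far larger than the Brownian limit suggests (Berger, Biskup, Hoffman and Kozma~\cite{BBHK}, Biskup and Boukhadra~\cite{BB}). The examples all rest on the same event: the walk enters a small region shielded by weak edges, waits there, and returns just in time.

Biskup, Louidor, Rozinov and Vandenberg-Rodes~\cite{BLRV} showed that waiting of this kind is the only source of the anomaly. Their theorem allows the walk to use several such regions, and it concerns most return times rather than a given one. We show here that one region is used, at every time at which the return probability is anomalous. Our estimates also determine the size of the anomaly for power-law conductances.

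\subsection{Model and known facts}
Assign a conductance $\omega_{xy}=\omega_{yx}\in(0,1]$ to each nearest-neighbor edge of $\Z^d$, and let $\PP$ be the law of $\omega$. The walk $X$ is the Markov chain with kernel
\[
\sP(x,y):=\frac{\omega_{xy}}{\pi(x)},\qquad \pi(x):=\sum_{y\colon|y-x|=1}\omega_{xy}.
\]
Its law when started at $x$ is $P^x$, with expectation $E^x$. We suppress the dependence on $\omega$ and put
\[
p_n:=\sP^{2n}(0,0),\qquad \lambda_n:=n^{d/2}p_n .
\]
We call $P^0(\,\cdot\,|X_{2n}=0)$ the \emph{bridge}.

For i.i.d.\ conductances the invariance principle gives $\inf_n\lambda_n>0$ almost surely. In $d=2,3$ also $\sup_n\lambda_n<\infty$ \cite{BBHK}. In $d\ge5$ one has $p_n=o(n^{-2})$ \cite{BBHK}, in $d=4$ one has $p_n=o(n^{-2}\log n)$ \cite{BLRV}, and neither bound can be improved in general \cite{BBHK,BB}.

The main theorem of \cite{BLRV} says that, if $\lambda_n$ is large, then for some $n^\star$ close to $n$ the bridge of length $2n^\star$ spends most of its time in at most $\lfloor d/2-1\rfloor$ traps. A second theorem there allows $n^\star=n$. It requires $\lambda_n$ to grow faster than $\sqrt{\log n}$ when $d=4$, and polynomially when $d\ge5$.

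More is known when $\PP(\omega_b\le u)\sim u^\gamma$ as $u\downarrow0$. Boukhadra~\cite{B1,B2} proved that the decay is anomalous for small $\gamma$ in $d\ge5$. His lower bound in \cite{B2} is $p_n\ge n^{-2-(d-1)(4d-2)\gamma-o(1)}$. Boukhadra, Kumagai and Mathieu~\cite{BKM} proved diffusive decay for $\gamma>d/(8d-4)$. The preprint \cite{B3} is discussed in Section~\ref{s:disc}. For recent diffusive bounds in ergodic environments under moment conditions, see Andres, Chen, Slowik and Yin~\cite{ACSY}.

\subsection{Questions answered here}
It is conjectured in \cite[Conjecture~2.5]{BLRV} that the trapping estimate holds with $n^\star=n$. Theorem~\ref{t:fixed} proves this in the full generality of that paper. The same paper leaves open whether several traps can occur in $d\ge6$, even under strongly anomalous decay. Theorem~\ref{t:single} and Corollary~\ref{c:iff} rule this out. Finally, \cite[Remark~1.10]{BKM} asks whether $d/(8d-4)$ is the true threshold for diffusive return probabilities. Theorem~\ref{t:power} shows that it is not, and finds the threshold.

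\section{Assumptions and Results}

\subsection{Setup and assumptions}
We use the coarse-graining of \cite{BBHK,BLRV}. Fix $\alpha>0$ and call an edge \emph{strong} if its conductance is at least $\alpha$. Let $\CC$ be the set of sites lying on an infinite self-avoiding path of strong edges. Thus $\alpha\le\pi\le2d$ on $\CC$. The connected components of $\Z^d\setminus\CC$ are called \emph{holes}. For $x\in\CC$, let $\GG_x$ consist of the neighbors of $x$ together with the holes that contain them. Write $\tau_x$ for the shift of the environment by $x$.

\begin{assumption}\label{a1}
The law $\PP$ is invariant and ergodic under the shifts, and $\PP(0\in\CC)>0$.
\end{assumption}

Put $\PP_\alpha:=\PP(\,\cdot\,|0\in\CC)$ and $\LL:=\bigcap_{p<\infty}L^p(\PP_\alpha)$.

\begin{assumption}\label{a2}
$|\GG_0|\in\LL$.
\end{assumption}

For a walk started in $\CC$, let $0=S_0<S_1<\cdots$ be the times at which it is in $\CC$. Set $T_i:=S_i-S_{i-1}$ and $\hX_i:=X_{S_i}$. We call the path between $S_{i-1}$ and $S_i$ the $i$-th \emph{excursion}. It is either one step within $\CC$ or a visit to one hole. The chain $\hX$ is reversible with respect to $\pi$, and we denote its kernel by $\hP$. Write $x\approx y$ if $\hP(x,y)>0$, and let $\mathrm d$ be the graph distance of this symmetric relation. Note that $x\approx y$ implies $|x-y|\le|\GG_x|+1$.

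\begin{assumption}\label{a3}
For every $a>0$ there is a $\PP_\alpha$-a.s.\ finite $C(\omega)$ such that
\[
\hP^\ell(x,y)\le C(\omega)\,\ell^{-d/2}\qquad\text{for all }\ell\ge1\text{ and }x,y\in\CC\text{ with }\mathrm d(0,x)\le a\ell .
\]
\end{assumption}

These three conditions follow from the standing assumptions of \cite{BLRV}, for every $\alpha$ admitted there. To count traps we need one more, which says that a hole can be crossed or bypassed at moderate cost. Let $h_x$ be the least integer $h\ge|\GG_x|$ such that
\begin{equation}\label{e:h}
\sum_{s=0}^{h}\sP^s(x,y)\ge\frac1h\qquad\text{for all }y\approx x .
\end{equation}

\begin{assumption}\label{a4}
$h_0\in\LL$.
\end{assumption}

\begin{proposition}\label{p:iid}
Let the conductances be i.i.d.\ and $\alpha$ small enough. Then Assumptions~\ref{a1}--\ref{a3} hold for $d\ge4$, and Assumption~\ref{a4} holds for $d\ge5$.
\end{proposition}

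The first assertion is \cite[Proposition~2.1]{BLRV}. The second is proved in Section~\ref{s:iid}.

\subsection{Results}
On $\{X_0=X_{2n}=0\}$, with $0\in\CC$, define $\ell_n$ by $S_{\ell_n}=2n$. Let $\Delta_n^{(r)}$ be the sum of $T_1,\dots,T_{\ell_n}$ with the $r$ largest terms left out. Then $\Delta_n:=\Delta_n^{(1)}$ is the time spent outside the longest excursion. The trapping event of \cite{BLRV} is
\[
\EE^{(r)}(\theta,n):=\bigl\{r\le\ell_n\le\theta,\ \Delta^{(r)}_n\le\theta\bigr\}.
\]

\begin{theorem}\label{t:fixed}
Let $d\ge4$ and $r:=\lfloor d/2-1\rfloor$. Under Assumptions~\ref{a1}--\ref{a3} there is a $\PP_\alpha$-a.s.\ finite $C(\omega)$ such that, for all $n$ and all $\theta\in[1,n/2]$,
\begin{equation}\label{e:fixed}
P^0\bigl(\EE^{(r)}(\theta,n)\,\big|\,X_{2n}=0\bigr)\ge1-\frac{C(\omega)}{\lambda_n}
\begin{cases}\log(n/\theta),&d=4,\\ (n/\theta)^{d/2-2},&d\ge5.\end{cases}
\end{equation}
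\end{theorem}

The error term is smaller than the conjectured one by the factor $\theta/n$. Our main result reduces the number of traps to one.

\begin{theorem}\label{t:single}
Let $d\ge5$ and $0<\kappa<2/(d-4)$. Under Assumptions~\ref{a1}--\ref{a4} there are $c=c(d,\kappa)>0$ and a $\PP_\alpha$-a.s.\ finite $C(\omega)$ such that, for all $n\ge1$,
\[
P^0\bigl(\Delta_n>n\lambda_n^{-\kappa}\,\big|\,X_{2n}=0\bigr)\le C(\omega)\,\lambda_n^{-c}.
\]
\end{theorem}

For independent conductances this gives an exact criterion.

\begin{corollary}\label{c:iff}
Let $d\ge4$, let the conductances be i.i.d., and let $\alpha$ be small enough. For $\PP_\alpha$-a.e.\ $\omega$, along any sequence of $n$ tending to infinity,
\[
\Delta_n/n\to0\ \text{ in probability under the bridge}\quad\Longleftrightarrow\quad\lambda_n\to\infty .
\]
\end{corollary}

When this happens, the bridge enters a hole at time $o(n)$ and does not leave it until time $2n-o(n)$. By Assumption~\ref{a2}, that hole has $n^{o(1)}$ sites.

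\begin{theorem}\label{t:power}
Let $d\ge4$ and let the conductances be i.i.d.\ with $\PP(\omega_b\le u)=u^{\gamma+o(1)}$ as $u\downarrow0$, where $0<\gamma<\infty$. Put
\[
\beta:=(4d-2)\gamma,\qquad \xi:=2+\frac{2(d-2)}{d}\,\beta,\qquad \gamma_c:=\frac{d(d-4)}{8(d-2)(2d-1)} .
\]
Then, for $\PP$-a.e.\ $\omega$,
\[
p_n=n^{-\min\{\xi,\,d/2\}+o(1)},\qquad n\to\infty .
\]
If $\gamma>\gamma_c$, equivalently $\xi>d/2$, then $0<\inf_n\lambda_n\le\sup_n\lambda_n<\infty$. If $\gamma<\gamma_c$, then $\log|X_n|/\log n\to\beta/d$ in probability under the bridge.
\end{theorem}

The exponent $\xi$ has a simple meaning. The nearest trap that can hold the walk for time $n$ is at distance about $n^{\beta/d}$. Reaching it and returning each cost $n^{-(d-2)\beta/d}$. Entering it and leaving it on time each cost $n^{-1}$.

\subsection{Discussion}\label{s:disc}
For $\theta\le n/2$, Theorem~\ref{t:fixed} also contains \cite[Theorem~2.4]{BLRV}. In $d\ge5$, for instance, it bounds the probability of returning without $\EE^{(r)}(\theta,n)$ by $Cn^{-2}\theta^{2-d/2}$, where that theorem gives at best $Cn^{-2}\theta^{1-d/4}$. For i.i.d.\ laws the factor $1/\lambda_n$ in \eqref{e:fixed} is optimal; see \eqref{e:converse}.

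The preprint \cite{B3} states that $p_n\le C\max\{n^{-2-\beta+\eps},n^{-d/2}\}$ with $\PP$-probability tending to one. This is consistent with Theorem~\ref{t:power}. It also states the almost sure bound $p_n\ge cn^{-2-\beta-\eps}$ for $\beta<1/2$, which for $d\ge5$ is \emph{not} consistent with it. The discrepancy comes from the Cauchy--Schwarz step in that argument. It treats the trap met on a given shell around the origin as a fixed edge, although this edge depends on the path.

Several tools below come from earlier work. Lemma~\ref{l:exc}(1) is \cite[Lemma~3.8]{BBHK}, and the $t^{-2}$ bound in that lemma is a version of \cite[Proposition~5.1]{BLRV}. Lemma~\ref{l:W} and the use of \eqref{e:sym} are adapted from \cite[Section~4]{BLRV}. The traps in Section~\ref{s:power} are those of \cite{BBHK,B1}, and Lemma~\ref{l:gap} follows the path method of \cite{BKM,B3}. The new steps are Proposition~\ref{p:diff}, which avoids averaging over the return time, and Proposition~\ref{p:two}, which compares several traps with one.

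We do not know whether Assumption~\ref{a4} can be dropped from Theorem~\ref{t:single} for dependent environments. We also do not address the question in \cite{BLRV} of whether the trap has bounded size.

\section{Trapping at a prescribed time}\label{s:fixed}

In this section $d\ge4$ and Assumptions~\ref{a1}--\ref{a3} are in force. Unless we say otherwise, constants $c,C\in(0,\infty)$ may depend on $\omega$ and on fixed parameters, but not on times or sites. Inner products and norms are those of $\ell^2(\pi)$, and inequalities between kernels are entrywise.

Let $M_n:=\max_{i\le\ell_n}T_i$. The key point is that paths without a macroscopic excursion contribute only a diffusive amount to $p_n$.

\begin{proposition}\label{p:diff}
For all $n\ge1$,
\[
P^0\bigl(X_{2n}=0,\ M_n\le n/(d+2)\bigr)\le Cn^{-d/2}.
\]
\end{proposition}

We need two lemmas. For $x,y\in\CC$ define
\[
K_t(x,y):=P^x(T_1=t,\ \hX_1=y),\qquad\text{so that}\qquad\sum_{t\ge1}K_t=\hP .
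\]
Let $Q$ be the restriction of $\sP$ to $\Z^d\setminus\CC$. It is a self-adjoint contraction. Put $f_x(z):=\sP(z,x)$ for $z\notin\CC$. By reversibility,
\begin{equation}\label{e:KQ}
\pi(x)K_t(x,y)=\langle f_x,Q^{t-2}f_y\rangle,\qquad t\ge2 .
\end{equation}
For real $t\ge0$ set $q_t(x):=\langle f_x,|Q|^tf_x\rangle$.

\begin{lemma}\label{l:exc}
The following hold for $x,y\in\CC$, with $C$ depending only on $d$ and $\alpha$.
\begin{enumerate}
\item $E^xT_1\le C|\GG_x|$.
\item The function $t\mapsto q_t(x)$ is non-increasing and log-convex. It equals $\pi(x)K_{t+2}(x,x)$ for even $t$, and $q_t(x)\le C|\GG_x|(t+2)^{-2}$ for all $t\ge0$.
\item $K_t(x,y)\le C\sqrt{q_{t-2}(x)q_{t-2}(y)}$ for $t\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\notin\CC$ and $s\ge1$. By reversibility, $\pi(x)P^x(X_s=z,T_1>s)$ is $\pi(z)$ times the probability that the walk from $z$ first hits $\CC$ at time $s$ and at the site $x$. Summing over $s$ and $z\in\GG_x\setminus\CC$ gives $\pi(x)(E^xT_1-1)\le2d|\GG_x|$. This proves (1).

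Monotonicity and log-convexity follow from the spectral theorem and H\"older's inequality. The identity in (2) is \eqref{e:KQ}. It gives
\[
(m+1)(m+2)\,q_{2m}(x)\le\sum_{j=0}^m(2j+2)\,q_{2j}(x)\le\pi(x)E^xT_1 ,
\]
and the bound in (2) follows on taking $m=\lfloor t/2\rfloor$. Part (3) is the Cauchy--Schwarz inequality applied to \eqref{e:KQ}.
\end{proof}

With $V_0(x,y):=|\GG_x||\GG_y|\one_{x\approx y}$ we obtain
\begin{equation}\label{e:KV}
\sum_{t\ge1}tK_t\le CV_0\qquad\text{and}\qquad K_t\le Ct^{-2}V_0\quad(t\ge1).
\end{equation}

\begin{lemma}\label{l:W}
Let $w\in\LL$ be nonnegative and put $V(x,y):=w(\tau_x\omega)w(\tau_y\omega)\one_{x\approx y}$. For every fixed $k\ge0$ and all $\ell\ge1$,
\[
W_k(\ell):=\sum_{j_0+\dots+j_k=\ell-k}\bigl(\hP^{j_0}V\hP^{j_1}V\cdots V\hP^{j_k}\bigr)(0,0)\le C\ell^{k-d/2},
\]
where the sum is over nonnegative integers.
\end{lemma}

\begin{proof}
Let kernels act on functions of the environment by $Vf(\omega):=\sum_yV(0,y)f(\tau_y\omega)$. For $f\in\LL$, the inequalities of Minkowski and H\"older and shift invariance give
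\begin{equation}\label{e:nbr}
\Bigl\|\sum_{y\approx0}f\circ\tau_y\Bigr\|_{L^p}\le\|f\|_{L^{2p}}\sum_{y\in\Z^d}\PP_\alpha\bigl(|\GG_0|\ge|y|-1\bigr)^{1/(2p)}<\infty .
\end{equation}
Since $\LL$ is closed under products, $V$ maps $\LL$ into itself.

The Markov operator $\hP$ preserves the measure $\pi(0)\,d\PP_\alpha$, whose density is bounded above and below. By the dominated ergodic theorem for Markov operators \cite[Section~1.6]{K}, the maximal function $f^*:=\sup_\ell\ell^{-1}\sum_{j<\ell}\hP^jf$ is in $\LL$ whenever $0\le f\in\LL$. So the functions $F_0:=1$ and $F_{s+1}:=(VF_s)^*$ are in $\LL$. By induction on $s$,
\begin{equation}\label{e:max}
\sum_{j_1,\dots,j_s<\ell}\ \sum_x\bigl(\hP^{j_1}V\cdots\hP^{j_s}V\bigr)(0,x)\le F_s(\omega)\,\ell^s .
\end{equation}

We may assume $\ell\ge2k$. In each term of $W_k(\ell)$ some $j_s$ is at least $\ell/(2k+2)$. The factors to the left of $\hP^{j_s}$ move the origin by at most $\ell$ in the metric $\mathrm d$. Assumption~\ref{a3} therefore bounds the relevant entries of $\hP^{j_s}$ by $C\ell^{-d/2}$. Transpose the factors to its right. This costs a constant, because $V$ is symmetric and $\hP$ is reversible. By \eqref{e:max}, the two sides sum to at most $F_s\ell^s$ and $CF_{k-s}\ell^{k-s}$. Now sum over $s=0,\dots,k$.
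\end{proof}

For the rest of this section $W_k$ refers to $V=V_0$. We will also use the following observation from \cite{BLRV}. Let $e_k$ be the $k$-th elementary symmetric polynomial. If the positive numbers $t_1,\dots,t_\ell$ still sum to at least $u$ after any $k-1$ or fewer are deleted, then
\begin{equation}\label{e:sym}
e_k(t_1,\dots,t_\ell)\ge u^k/k! .
\end{equation}
To see this, write $k!\,e_k$ as a sum over distinct indices and sum over one index at a time.

\begin{proof}[Proof of Proposition~\ref{p:diff}]
Put $k:=d+2$ and $B_\ell:=\{T_1,\dots,T_\ell\le n/k\}$. On $B_\ell\cap\{S_\ell\ge2n\}$ we may apply \eqref{e:sym} with $u=n$. Markov's inequality, \eqref{e:KV} and Lemma~\ref{l:W} give
\begin{equation}\label{e:tail}
P^0(B_\ell,\ S_\ell\ge2n,\ \hX_\ell=0)\le Cn^{-k}W_k(\ell)\le C\ell^{-d/2}(\ell/n)^k .
\end{equation}

Define functions on $\CC$ by $a_{j,s}(x):=P^0(B_j,\,S_j=s,\,\hX_j=x)/\pi(x)$. The Markov property and time reversal yield
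\begin{equation}\label{e:glue}
\pi(0)\langle a_{j,s},a_{j',s'}\rangle=P^0\bigl(B_{j+j'},\ S_j=s,\ S_{j+j'}=s+s',\ \hX_{j+j'}=0\bigr).
\end{equation}
Let $J\le n$ be a power of two and put $A_s:=\sum_{j=J}^{5J}a_{j,s}$. For fixed $\ell$, the events $\{S_\ell=2S_j\}$, $j\le\ell$, are disjoint, because $S_j$ is strictly increasing. Hence \eqref{e:glue} gives, for every $m\ge0$,
\[
\pi(0)\sum_{s\ge m}\|A_s\|^2\le\sum_{\ell=2J}^{10J}P^0(B_\ell,\ S_\ell\ge2m,\ \hX_\ell=0).
\]
Using Assumption~\ref{a3} for $m=0$ and \eqref{e:tail} for $m=n$, we get
\begin{equation}\label{e:l2}
\sum_{s\ge0}\|A_s\|^2\le CJ^{1-d/2},\qquad\sum_{s\ge n}\|A_s\|^2\le CJ^{1-d/2}(J/n)^k .
\end{equation}

A path with $3J\le\ell_n<6J$ can be cut after its $j$-th excursion for any of the $J$ values $j\in[J,2J)$. In each case $\ell_n-j\in[J,5J]$. By \eqref{e:glue} again,
\[
J\,P^0\bigl(X_{2n}=0,\ M_n\le n/k,\ 3J\le\ell_n<6J\bigr)\le\pi(0)\sum_{s=0}^{2n}\langle A_s,A_{2n-s}\rangle .
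\]
One of $s$ and $2n-s$ is at least $n$. By the Cauchy--Schwarz inequality and \eqref{e:l2}, the right side is at most $CJ^{1-d/2}(J/n)^{k/2}$. So the probability on the left is at most $Cn^{-d/2}J/n$. The event in the proposition forces $3\le\ell_n\le2n$, and summing over $J$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
By Proposition~\ref{p:diff} it remains to treat the event $D:=\{X_{2n}=0,\ M_n>n/(d+2)\}$. The probability that $\hX_\ell=0$ and $T_j=t_j$ for all $j\le\ell$ equals $(K_{t_1}\cdots K_{t_\ell})(0,0)$.

Fix the index $i$ of a longest excursion and all the other durations. Then $t_i$ is determined by $\sum_jt_j=2n$, and $K_{t_i}\le Cn^{-2}V_0$ by \eqref{e:KV}. Summing freely over the other durations and then over $i$ gives
\begin{equation}\label{e:one}
P^0(D,\ \ell_n=\ell)\le Cn^{-2}W_1(\ell)\le Cn^{-2}\ell^{1-d/2}.
\end{equation}
Thus $P^0(D,\ell_n>\theta)$ is at most $Cn^{-2}\theta^{2-d/2}$ if $d\ge5$, and at most $Cn^{-2}\log(n/\theta)$ if $d=4$.

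If $\Delta^{(r)}_n>\theta$, then the durations other than $t_i$ satisfy \eqref{e:sym} with $k=r$ and $u=\theta$. Insert the factor $r!\,\theta^{-r}e_r\bigl((t_j)_{j\ne i}\bigr)\ge1$ into the preceding computation and use both parts of \eqref{e:KV}. Since $r+1-d/2\ge-1/2$, we get
\[
P^0\bigl(D,\ \ell_n\le\theta,\ \Delta_n^{(r)}>\theta\bigr)\le Cn^{-2}\theta^{-r}\sum_{\ell\le\theta}W_{r+1}(\ell)\le Cn^{-2}\theta^{2-d/2}.
\]

Finally, a path with $\ell_n<r$ makes an excursion longer than $2n/r$ from one of the finitely many sites with $\mathrm d(0,x)\le r$. The holes adjacent to these sites are finite, so this has probability exponentially small in $n$. Add up the bounds and divide by $p_n=\lambda_nn^{-d/2}$.
\end{proof}

For later use, note that Proposition~\ref{p:diff} and \eqref{e:one} give
\begin{equation}\label{e:apriori}
\lambda_n\le Cn^{d/2-2}\qquad(d\ge5).
\end{equation}

\section{Reduction to a single trap}\label{s:single}

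Now let $d\ge5$ and $r=\lfloor d/2-1\rfloor$, and add Assumption~\ref{a4}. Paths with two long excursions can contribute much more than $n^{-d/2}$ to $p_n$. We therefore compare them with $p_n$ itself.

\begin{proposition}\label{p:two}
Fix $\eta\in(0,1)$ and put $\sigma:=\eta/(16d)$. Let $1\le R\le n$ and $\theta\ge nR^{\eta-1}$. Let $\mathcal A(R,\theta)$ be the event that $X_{2n}=0$ and
\begin{enumerate}
\item $n/(2R)<\ell_n\le n/R$,
\item at least two and at most $r$ of $T_1,\dots,T_{\ell_n}$ exceed $\theta$,
\item the remaining ones sum to at most $\sigma n$.
\end{enumerate}
Then, with $C$ independent of $n$, $R$ and $\theta$,
\[
P^0\bigl(\mathcal A(R,\theta)\bigr)\le CR^{-\eta/2}p_n+CR^{-1}n^{-d/2}.
\]
\end{proposition}

The idea is to give nearly all of the time to the best trap on the path and to bypass the others. For $x\in\CC$ we measure the quality of the adjacent traps by
\[
\psi(x):=\min\{1,\ n^2q_{2n}(x)\}.
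\]
The first lemma bounds the contribution of single traps by $p_n$.

\begin{lemma}\label{l:lower}
With $G_n:=\sum_{s<n}\sP^s$,
\[
\sum_{z\in\CC}G_n(0,z)\,q_{2n}(z)\,G_n(z,0)\le2d\,p_n .
\]
\end{lemma}

\begin{proof}
Let $z\in\CC$ and $s,s'<n$. Consider the paths that are at $z$ at time $s$, next visit $\CC$ at time $2n-s'$, again at $z$, and are at $0$ at time $2n$. These events are disjoint, because the excursion that straddles time $n$ determines $(z,s,s')$. Their probabilities are $\sP^s(0,z)K_{2n-s-s'}(z,z)\sP^{s'}(z,0)$. The outer factors vanish unless $s+s'$ is even. In that case Lemma~\ref{l:exc}(2) gives $K_{2n-s-s'}(z,z)\ge q_{2n}(z)/(2d)$.
\end{proof}

The second lemma says that a long stay in a poor trap is expensive.

\begin{lemma}\label{l:convex}
Fix $\sigma\in(0,1)$. For $2\le t\le2n$ and $x,y\in\CC$,
\[
K_t(x,y)\le Ct^{-2}\,h_xh_y\,\one_{x\approx y}\,\bigl(\psi(x)\vee\psi(y)\bigr)^{(1-\sigma)(t-2)/(2n)} .
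\]
\end{lemma}

\begin{proof}
Put $u:=t-2$ and write $u=(1-s)\sigma u+2ns$. Then $(1-\sigma)u/(2n)\le s\le1$. By Lemma~\ref{l:exc}(2) and $|\GG_x|\le h_x$,
\[
q_{\sigma u}(x)\le Ch_xt^{-2},\qquad q_{2n}(x)\le Ch_x\psi(x)n^{-2}\le4Ch_x\psi(x)t^{-2}.
\]
Log-convexity gives $q_u(x)\le Ch_xt^{-2}\psi(x)^s$. Now use $\psi\le1$ and Lemma~\ref{l:exc}(3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
Since $R\le n$, we may assume that $n$ is large. Put $L:=n/R$ and $H:=R^\sigma$, so that $\theta\ge LR^\eta\ge1$. Call an excursion \emph{long} if its duration exceeds $\theta$. Fix the number $k\in\{2,\dots,r\}$ of long excursions. Suppose the $i$-th one goes from $x_i$ to $y_i$ in time $t_i$. Let $\psi^*$ be the largest value of $\psi$ at these $2k$ endpoints.

\smallskip\noindent\emph{Step 1: Summing out the long durations.}
We have $\sum_it_i\ge(2-\sigma)n$, so $\sum_i(1-\sigma)(t_i-2)/(2n)\ge1-2\sigma$ for large $n$. Lemma~\ref{l:convex} yields
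\[
\prod_{i=1}^kK_{t_i}(x_i,y_i)\le C\,\Phi\prod_{i=1}^kt_i^{-2},\qquad\Phi:=(\psi^*)^{1-2\sigma}\prod_{i=1}^kh_{x_i}h_{y_i}\one_{x_i\approx y_i}.
\]
Once the other excursions are given, $t_1+\dots+t_k$ has a prescribed value, which is at least $n$. The largest $t_i$ is then at least $n/k$ and is determined by the rest. Hence $\prod_it_i^{-2}$ sums to at most $Cn^{-2}\theta^{1-k}$.

Define the kernels
\[
V(x,y):=(h_xh_y)^{1+d/\sigma}\one_{x\approx y},\qquad U(x,y):=\one\{x\approx y,\ h_x\le H,\ h_y\le H\}.
\]
We claim that
\begin{equation}\label{e:split}
\Phi\le R^{-d}\prod_{i=1}^kV(x_i,y_i)+H^{2k}R^{4d\sigma}\sum_{j=1}^k\bigl(\psi(x_j)+\psi(y_j)\bigr)\prod_{i=1}^kU(x_i,y_i).
\end{equation}
If $\psi^*\le R^{-2d}$, or if $h>H$ at some endpoint, then the first term alone bounds $\Phi$. Otherwise $(\psi^*)^{1-2\sigma}\le R^{4d\sigma}\psi^*$, and the second term does.

\smallskip\noindent\emph{Step 2: The first term of \eqref{e:split}.}
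Sum freely over the durations of the other excursions. By Assumption~\ref{a4}, Lemma~\ref{l:W} applies to $V$. Since $L\le\theta$, this term contributes at most
\[
Cn^{-2}\theta^{1-k}R^{-d}\sum_{L/2<\ell\le L}W_k(\ell)\le Cn^{-2}R^{-d}L^{2-d/2}\le CR^{-1}n^{-d/2}.
\]

\smallskip\noindent\emph{Step 3: The second term of \eqref{e:split}.}
For $x,y\in\CC$ let
\[
\Gamma_{a,m}(x,y):=\sum_{0\le\ell\le a}P^x(\hX_\ell=y,\ S_\ell\le m).
\]
An integer can be written as $\ell+\ell'$ with $0\le\ell\le a$ and $0\le\ell'\le a'$ in at most $1+\min\{a,a'\}$ ways. So the Markov property gives
\begin{equation}\label{e:comp}
\Gamma_{a,m}\Gamma_{a',m'}\le\bigl(1+\min\{a,a'\}\bigr)\,\Gamma_{a+a',m+m'} .
\end{equation}
On $\CC\times\CC$ we have $\Gamma_{a,m}\le\sum_{s\le m}\sP^s$, with equality if $a\ge m$. In particular, \eqref{e:h} shows that $U\le H\,\Gamma_{H,H}$.

The long excursions divide the rest of the path into $k+1$ stretches, some of which may be empty. The total weight of each stretch is bounded by $\Gamma:=\Gamma_{L,\sigma n}$. So the second term contributes at most $Cn^{-2}\theta^{1-k}H^{2k}R^{4d\sigma}$ times a sum of $2k$ expressions
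\[
\sum_{z\in\CC}A(0,z)\,\psi(z)\,B(z,0).
\]
Here $A$ and $B$ are the two parts obtained by cutting the product $\Gamma U\Gamma\cdots U\Gamma$, which has $k$ factors $U$, between two adjacent factors.

Multiply out $A$ starting from its first $\Gamma$, and $B$ starting from its last $\Gamma$. By \eqref{e:comp}, each of the $k$ factors $U$ costs at most $2H^2$. Each of the other $k-1$ factors $\Gamma$ costs at most $2L$. The accumulated time parameter is at most $(k+1)\sigma n+kH$, which is less than $n$ for large $n$. Therefore
\[
A(0,z)B(z,0)\le CH^{2k}L^{k-1}G_n(0,z)G_n(z,0).
\]
By Lemma~\ref{l:lower} and $\psi\le n^2q_{2n}$, the second term contributes at most
\[
C\,(L/\theta)^{k-1}H^{4k}R^{4d\sigma}\,p_n\le CR^{-\eta+6d\sigma}p_n\le CR^{-\eta/2}p_n .
\]
Here we used $2\le k\le d/2$. Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Choose $\eta\in(0,1/2)$ with $2(1-2\eta)/(d-4)>\kappa$, and let $\sigma$ be as in Proposition~\ref{p:two}. Set
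\[
\Lambda:=\lambda_n^{2/(d-4)},\qquad R_0:=\Lambda^{1-\eta},\qquad\theta_0:=n/R_0,\qquad\theta:=n\Lambda^{2\eta-1}.
\]
We may assume that $\lambda_n$ exceeds any given constant. By \eqref{e:apriori} we have $\Lambda\le Cn$, and so
\[
1\le\theta_0\le\theta,\qquad(r+1)\theta\le\min\{\sigma n,\ n\lambda_n^{-\kappa}\}.
\]
By Theorem~\ref{t:fixed}, the event $\EE^{(r)}(\theta_0,n)$ fails under the bridge with probability at most $C\lambda_n^{-\eta}$.

On $\EE^{(r)}(\theta_0,n)$, at most $r$ durations exceed $\theta$, and the others sum to at most $\theta_0+r\theta\le(r+1)\theta$. If also $\Delta_n>n\lambda_n^{-\kappa}$, then at least two durations exceed $\theta$. Since $\ell_n\le n/R_0$, the event $\mathcal A(R,\theta)$ then occurs for some $R=2^iR_0\le n$ with $i\ge0$. For such $R$,
\[
nR^{\eta-1}\le n\Lambda^{-(1-\eta)^2}\le\theta ,
\]
so Proposition~\ref{p:two} applies. Summing over $i$, we conclude that
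\[
P^0\bigl(\Delta_n>n\lambda_n^{-\kappa}\,\big|\,X_{2n}=0\bigr)\le C\bigl(\lambda_n^{-\eta}+R_0^{-\eta/2}+\lambda_n^{-1}\bigr).
\]
Each term on the right is a negative power of $\lambda_n$.
\end{proof}

\section{Independent conductances}\label{s:iid}

From now on the conductances are i.i.d., $d\ge4$ and $\alpha$ is small. Let
\[
g(x,y):=\frac1{\pi(y)}\sum_{s\ge0}\sP^s(x,y)
\]
be the Green function, which is symmetric. We use the following theorem of Andres, Barlow, Deuschel and Hambly \cite[Theorem~1.2(a)]{ABDH}. There are non-random constants $c_1,c_2>0$ and random variables $\rho_x\ge1$ with stretched-exponential tails such that
\begin{equation}\label{e:ABDH}
c_1|x-z|^{2-d}\le g(x,z)\le c_2|x-z|^{2-d}\qquad\text{whenever }|x-z|\ge\rho_x .
\end{equation}
Taking $\rho_x$ to be the least such integer, we may assume $\rho_x=\rho_0\circ\tau_x$.

\begin{lemma}\label{l:green}
There are non-random $c,C$ such that, for $x\in\CC$ and $z\in\Z^d$,
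\begin{equation}\label{e:g}
c\,(\rho_x+|x-z|)^{2-d}\le g(x,z)\le C\rho_x^{2d}(1+|x-z|)^{2-d}.
\end{equation}
If $d\ge5$, then also, for $x,y\in\CC$ and $m\ge1$,
\begin{equation}\label{e:gm}
\sum_{s<m}\sP^s(x,y)\ge c\,(\rho_x+|x-y|)^{2-d}-\frac Cm(\rho_x\rho_y)^{2d}(1+|x-y|)^{4-d}.
\end{equation}
\end{lemma}

\begin{proof}
Outside $B:=\{z\colon|z-x|<\rho_x\}$, the bounds \eqref{e:g} follow from \eqref{e:ABDH}. Inside $B$, the lower bound follows from the minimum principle, since $g(x,\cdot)$ is superharmonic.

For the upper bound in $B$, use $g(x,z)\le g(x,x)$ and stop the walk when it exits $B$. This bounds $g(x,x)$ by $c_2$ plus the effective resistance between $x$ and $B^{\mathrm c}$. A path of strong edges joins $x$ to $B^{\mathrm c}$, so that resistance is at most $|B|/\alpha\le C\rho_x^d$. This proves \eqref{e:g}.

Next,
\[
\sum_{s\ge m}\sP^s(x,y)\le\frac1m\sum_{s\ge0}(s+1)\sP^s(x,y)\le\frac{4d^2}m\sum_zg(x,z)g(y,z).
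\]
In $d\ge5$, the convolution of $(1+|\cdot|)^{2-d}$ with itself is at most $C(1+|\cdot|)^{4-d}$. Together with \eqref{e:g} and $\pi(y)\ge\alpha$, this gives \eqref{e:gm}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:iid}]
Only Assumption~\ref{a4} remains to be checked, so let $d\ge5$. Put $D:=\rho_0+|\GG_0|+1$ and $Y:=\sum_{y\approx0}(\rho_0\rho_y)^{2d}$. Both are in $\LL$, the second by \eqref{e:nbr}. For $y\approx0$, the right side of \eqref{e:gm} with $x=0$ is at least $cD^{2-d}-CY/m$. This exceeds $1/m$ once $m\ge C'YD^{d-2}$, with $C'$ non-random. Hence $h_0\le C'YD^{d-2}+|\GG_0|+1$, which is in $\LL$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
Suppose $\lambda_n\to\infty$. If $d\ge5$, apply Theorem~\ref{t:single}. If $d=4$, then $r=1$, and we apply Theorem~\ref{t:fixed} with $\theta=\eps n$ for arbitrary $\eps\in(0,1/2)$.

For the converse we adapt the usual proof of the diffusive lower bound. Lemma~\ref{l:exc}(1) and the maximal inequality used in Lemma~\ref{l:W} give $E^0S_\ell\le C\ell$. So for some $c_0>0$ the event $A:=\{S_{\lfloor c_0n\rfloor}\le n\}$ has probability at least $3/4$. By the invariance principle \cite{BP}, there is $C_0$ such that $P^0(|X_n|\le C_0\sqrt n)\ge3/4$ for all $n$. Reversibility and the Cauchy--Schwarz inequality then give
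\[
P^0(A,\ X_{2n}=0)\ge\pi(0)\sum_{|x|\le C_0\sqrt n}\frac{P^0(A,\ X_n=x)^2}{\pi(x)}\ge cn^{-d/2}.
\]
On this event $\Delta_n\ge\ell_n-1\ge\lfloor c_0n\rfloor$. Thus
\begin{equation}\label{e:converse}
P^0\bigl(\Delta_n\ge\ell_n-1\ge\lfloor c_0n\rfloor\,\big|\,X_{2n}=0\bigr)\ge c/\lambda_n .
\end{equation}
So $\Delta_n/n$ cannot tend to zero in probability along a sequence on which $\lambda_n$ is bounded.
\end{proof}

\section{Decay under power-law tails}\label{s:power}

It remains to prove Theorem~\ref{t:power}. Since $\PP(0\in\CC)\to1$ as $\alpha\downarrow0$, it is enough to argue $\PP_\alpha$-almost surely for small $\alpha$. We may assume $\PP(\omega_b\ge\alpha)>1/2$.

Fix a small $\eps>0$. Let $N$ run through the powers of two, and let $N\le n<2N$. Every assertion below holds almost surely for all large $N$. The constants implicit in $O(\eps)$ depend only on $d$ and $\gamma$. By the Borel--Cantelli lemma,
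\begin{equation}\label{e:small}
|\GG_x|\le N^\eps\quad\text{and}\quad\rho_x\le N^\eps\qquad\text{for all }x\in\CC\text{ with }|x|\le3N .
\end{equation}
The bridge stays within distance $n$ of the origin. So there are at most $CN^d$ holes that it can visit. Each of them has at most $N^\eps$ sites and lies, with its neighbors, in $\{|x|\le3N\}$.

Call an edge \emph{closed} if its conductance is at most $N^{-1+3\eps}$. Given neighbors $z$ and $z'$, consider the $4d-2$ coordinate half-lines that start at $z$ or $z'$ and avoid the edge between them. They are edge-disjoint. Call $z$ \emph{bad} if, for some neighbor $z'$, each of these half-lines has a closed edge among its first $\lceil N^\eps\rceil$ edges. By independence,
\begin{equation}\label{e:bad}
\PP(z\text{ is bad})\le N^{-\beta+O(\eps)}.
\end{equation}
Holes without bad sites cannot hold the walk for a time of order $n$.

\begin{lemma}\label{l:gap}
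Let $F$ be a hole with $|F|\le N^\eps$ that has no bad site, and let $Q_F$ be the restriction of $\sP$ to $F$. Then $\|Q_F\|\le1-cN^{\eps-1}$, where $c=c(d)>0$.
\end{lemma}

\begin{proof}
Let $f$ vanish off $F$, and put
\[
\mathcal D:=\langle f,(1-Q_F)f\rangle=\sum_{\langle z,z'\rangle}\omega_{zz'}\bigl(f(z)-f(z')\bigr)^2 .
\]
Consider an edge with both endpoints in $F$. One of its $4d-2$ half-lines leaves $F$ within $|F|$ steps without using a closed edge. Say it starts at the endpoint $z$, and call the other endpoint $z'$. The Cauchy--Schwarz inequality along this path gives $f(z)^2\le|F|N^{1-3\eps}\mathcal D$. Consequently,
\[
\omega_{zz'}\bigl(f(z)^2+f(z')^2\bigr)\le3f(z)^2+2\omega_{zz'}\bigl(f(z)-f(z')\bigr)^2\le5|F|N^{1-3\eps}\mathcal D .
\]
For an edge with only one endpoint in $F$, the left side is at most $\mathcal D$. Summing over the at most $2d|F|$ edges that meet $F$ gives $\|f\|^2\le10d\,N^{1-\eps}\mathcal D$. This bounds the top eigenvalue of $Q_F$. That eigenvalue equals $\|Q_F\|$, because $Q_F$ has nonnegative entries.
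\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
\emph{Upper bound.} For a hole $F$, let $u(F)$ be the probability that $X_{2n}=0$ and that, before time $2n$, the walk makes an excursion through $F$ longer than $n/(d+2)$. By Proposition~\ref{p:diff},
\begin{equation}\label{e:holes}
p_n\le Cn^{-d/2}+\sum_Fu(F).
\end{equation}
Let $K^F_t$ be the part of $K_t$ that comes from excursions through $F$. Sum over the time before and after the long excursion. This gives
\[
u(F)\le C\sum_{x,y}g(0,x)\,g(0,y)\max_{t>n/(d+2)}K^F_t(x,y),
\]
where $x$ and $y$ range over the sites of $\CC$ adjacent to $F$.

As in \eqref{e:KQ}, we have $K_t^F(x,y)\le C\|Q_F\|^{t-2}$. By Lemma~\ref{l:gap}, the holes without bad sites contribute at most $CN^de^{-cN^\eps}$ to \eqref{e:holes}. If $F$ contains a bad site $z$, then \eqref{e:KV}, \eqref{e:g} and \eqref{e:small} give
\begin{equation}\label{e:uF}
u(F)\le N^{-2+O(\eps)}(1+|z|)^{4-2d}.
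\end{equation}

We apply the Borel--Cantelli lemma twice, using \eqref{e:bad}. First, there is $a_0=\beta/d-O(\eps)>0$ such that no bad site has $|z|\le N^{a_0}$. Second, for each fixed $a>0$, Markov's inequality gives
\begin{equation}\label{e:far}
\sum_{\substack{z\text{ bad}\\N^a<|z|\le3N}}|z|^{4-2d}\le N^{-\beta-(d-4)a+O(\eps)}.
\end{equation}
Take $a=a_0$ and note that $2+\beta+(d-4)\beta/d=\xi$. We obtain
\[
p_n\le Cn^{-d/2}+n^{-\xi+O(\eps)}.
\]
Since $\inf_n\lambda_n>0$ and $\eps$ is arbitrary, this proves the theorem for $\gamma\ge\gamma_c$.

\smallskip\noindent\emph{Lower bound.} Let $\gamma<\gamma_c$. Then $d\ge5$ and $\beta/d<1/4$. Put $D:=N^{(\beta+2\eps)/d}$, which is at most $N^{1/4}$ for small $\eps$.

First reveal the edges that lie in the hyperplanes $\{y_1\in3\Z\}$. Call $x\in(3\Z)^d$ a \emph{candidate} if it lies on an infinite self-avoiding strong path within its hyperplane. Candidates belong to $\CC$. Strong edges percolate in each hyperplane, so by the ergodic theorem there are at least $cD^d$ candidates with $|x|\le D$.

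Let $\mathrm e_1$ be the first unit vector. Say that $x$ \emph{carries a trap} if the edge between $x+\mathrm e_1$ and $x+2\mathrm e_1$ is strong, and the $4d-2$ edges adjacent to it have conductances in $(N^{-1-\eps},N^{-1}]$. For $x\in(3\Z)^d$ these events are independent of each other and of the revealed edges. Each has probability $N^{-\beta+o(1)}$. By the Borel--Cantelli lemma, some candidate $x$ with $|x|\le D$ carries a trap.

The two trap sites lie outside $\CC$. Consider the excursion that steps from $x$ to $x+\mathrm e_1$, crosses the strong edge $2n$ times, and steps back to $x$. It shows that
\[
q_{2n}(x)=\pi(x)K_{2n+2}(x,x)\ge\alpha\Bigl(\frac{N^{-1-\eps}}{2d}\Bigr)^2\Bigl(1-\frac{2d}{\alpha N}\Bigr)^{2n}\ge cN^{-2-2\eps}.
\]
For small $\eps$ we have $N^{2d\eps}D^2/n\to0$. Hence \eqref{e:gm} and \eqref{e:small} give $G_n(0,x)\ge cD^{2-d}$, and reversibility gives the same for $G_n(x,0)$. Lemma~\ref{l:lower} now yields
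\[
p_n\ge cN^{-2-2\eps}D^{4-2d}\ge n^{-\xi-O(\eps)}.
\]
Thus $p_n=n^{-\xi+o(1)}$.

\smallskip\noindent\emph{Location of the trap.} Still assuming $\gamma<\gamma_c$, fix $\delta>0$ and take $\eps$ much smaller than $\delta$. Apply \eqref{e:uF} and \eqref{e:far} with $a=\beta/d+\delta$. The holes that contain a bad site with $|z|>N^a$ have total weight
\[
\sum u(F)\le N^{-\xi-(d-4)\delta+O(\eps)}=o(p_n).
\]
The holes without bad sites also have total weight $o(p_n)$.

Since $\lambda_n\to\infty$, Corollary~\ref{c:iff} shows that, with bridge probability tending to one, a single excursion longer than $n$ straddles time $n$. By the above, with bridge probability tending to one, its hole contains a bad site $z$ with $N^{a_0}<|z|\le N^{\beta/d+\delta}$. Finally, $|X_n-z|\le N^\eps$ by \eqref{e:small}. As $\delta$ is arbitrary, $\log|X_n|/\log n\to\beta/d$ in probability.
\end{proof}

\end{document}
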